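\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}

\begin{document}

\title{Dynamic Rotation Along a Single Trajectory\\ and the Regularity of Ideal Fluid Motion}
\author{Claude}
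\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Beale--Kato--Majda theorem ties the breakdown of a three-dimensional Euler flow to the time integral of its maximal vorticity. That maximum may pass from one particle to another, so the integral need not be the rotation of any part of the fluid. Here we prove a criterion that involves one trajectory at a time. From the intrinsic rotation rate of the dynamic polar decomposition, we form an objective, dynamically consistent rotation angle for the parcels centered at a given particle. For H\"older continuous initial vorticity and bounded energy, the flow stays regular around the particle if and only if this angle is finite for small enough parcels. No regularity beyond $L^2_tW^{1,p}_x$, $p>3$, is assumed of the solution. As a consequence, we obtain a partial regularity theorem for the Euler equations: every periodic weak solution in this class with H\"older continuous initial vorticity is classical, at every time, outside a closed set of zero volume. Examples show that the underlying estimate fails for $p<3$, and that the parcels cannot be replaced by points: a singularity can form while the total rotation of all particles stays uniformly bounded.
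\end{abstract}

\section{Introduction}

The rotation of a fluid element is commonly measured by the vorticity along its path. To make this precise, let $\bv(\bx,t)$ be a velocity field with vorticity $\bom=\nabla\times\bv$, spin tensor $\mathbf{W}$, flow map $\bX_\tau^t$ and deformation gradient $\mathbf{F}_\tau^t=\nabla\bX_\tau^t$. The dynamic polar decomposition of Haller \cite{Haller16} is the factorization
\begin{equation}
\mathbf{F}_\tau^t=\mathbf{O}_\tau^t\mathbf{M}_\tau^t,\qquad \dot{\mathbf{O}}_\tau^t=\mathbf{W}(\bx(t),t)\,\mathbf{O}_\tau^t,\qquad \mathbf{O}_\tau^\tau=\mathbf{I},
\label{eq:DPD}
\end{equation}
into a rotation and a spin-free stretch. After the mean vorticity $\bar{\bom}$ of the body is removed, it assigns to each trajectory $\bx(t)$ the \emph{intrinsic rotation angle}
\begin{equation}
\psi_\tau^t=\frac12\int_\tau^t\left|\bom(\bx(s),s)-\bar{\bom}(s)\right|ds.
\label{eq:psi}
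\end{equation}
This angle is the same for all observers (objective) and additive over adjacent time intervals (dynamically consistent). Twice its value is the Lagrangian-averaged vorticity deviation, which is used to define material vortices (Haller et al. \cite{LAVD}).

These constructions are kinematic. They do not say whether the rotation recorded along a trajectory places any limit on what the fluid does near that trajectory. The question is most pressing for an ideal incompressible fluid, whose vorticity obeys
\begin{equation}
\partial_t\bom=\nabla\times(\bv\times\bom),\qquad \nabla\cdot\bv=0.
\label{eq:euler}
\end{equation}
Here stretching amplifies rotation, rotation induces further stretching at a distance, and the motion can become singular in finite time (Elgindi \cite{Elgindi21}; see also the survey \cite{ElgindiSurvey}).

The classic link between rotation and singularities is due to Beale, Kato and Majda \cite{BKM}. A smooth solution that breaks down at time $T$ must satisfy
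\begin{equation}
\int_0^T\sup_{\bx}|\bom(\bx,t)|\,dt=\infty.
\label{eq:BKM}
\end{equation}
Kozono and Taniuchi \cite{KT} replaced the supremum by the BMO seminorm, Planchon \cite{Planchon} gave a version localized in frequency, and Chae and Wolf \cite{ChaeWolf} localized the criterion to a fixed ball. All these criteria maximize over positions before integrating in time. They therefore add up contributions from unrelated particles, and do not identify a part of the fluid that rotates without bound. Criteria that do follow the material use further information, such as the geometry of vortex lines (Constantin, Fefferman and Majda \cite{CFM}; Deng, Hou and Yu \cite{DHY}) or the pressure Hessian (Chae and Constantin \cite{ChaeConstantin}).

For the same reason, \eqref{eq:BKM} does not say how much of the fluid takes part in a singularity, or whether the rest stays regular afterwards. For viscous fluids, such questions are addressed by the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}. Its proof rests on parabolic smoothing, which \eqref{eq:euler} lacks.

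Here we show that regularity is decided separately on each trajectory. We average the rotation rate in \eqref{eq:psi} over balls centered at one particle, take the largest of these averages, and integrate in time. The flow stays regular around the particle precisely when this \emph{parcel rotation angle} is finite for small enough balls (Theorem \ref{thm:main}). The angle also bounds the stretch factor in \eqref{eq:DPD}. The result holds for weak solutions, and hence remains valid after singularities have formed elsewhere.

Two global conclusions follow (Theorem \ref{thm:singular}). Every breakdown of a periodic flow involves a single particle with infinite parcel rotation. Moreover, as long as the vorticity is integrable in time with values in $L^q$ for some $q>3$, the singular set is closed and has zero volume. To our knowledge, both conclusions are new. Finally, we show that a small pointwise angle \eqref{eq:psi} controls $L^q$ norms of the vorticity (Theorem \ref{thm:pointwise}), whereas a bounded one does not prevent breakdown (Example \ref{ex:selfsimilar}).

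\section{The parcel rotation angle}

Throughout, $p>3$, $0<\alpha<1$ and $0<T<\infty$ are fixed. We write $B_r(\bx)$ for an open ball, $\fint$ for a volume average, and $[\,\cdot\,]_{\alpha,B}$ for the H\"older seminorm on $B$. Unless stated otherwise, $C$ denotes constants that depend only on $p$ and $\alpha$.

\begin{defn}\label{def:flow}
An \emph{ideal flow} on an open set $\mathcal{D}\subset\R^3$ is a field
\[
\bv\in L^2_{\mathrm{loc}}\big([0,T);W^{1,p}_{\mathrm{loc}}(\mathcal{D})\big)
\]
that satisfies \eqref{eq:euler} in the sense of distributions. A \emph{trajectory} is a locally absolutely continuous curve $\bz\colon[0,T)\to\mathcal{D}$ with $\dot{\bz}=\bv(\bz,t)$ for almost all $t$. The trajectory is \emph{regular} if, for some $r>0$,
\[
\sup_{0\le t<T}\|\bom(\cdot,t)\|_{C^\alpha(B_r(\bz(t)))}<\infty.
\]
\end{defn}

Since $p>3$, the field $\bv(\cdot,t)$ is continuous for almost all $t$, and $\bv\times\bom$ lies locally in $L^1_tL^p_x$. By \eqref{eq:euler}, $\bom(\cdot,t)$ then has a representative that is continuous in $t\in[0,T)$ as a distribution. We always use this representative. Definition \ref{def:flow} includes all classical solutions of the Euler equations on $[0,T)$, but it also allows unbounded vorticity.

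\begin{defn}\label{def:parcel}
Let $\bz$ be a trajectory such that the closure of $B_R(\bz(t))$ lies in $\mathcal{D}$ for all $t$. Let $\bar{\bom}_r(t)$ and $\bar{\bv}_r(t)$ be the means of $\bom$ and $\bv$ over $B_r(\bz(t))$. The \emph{parcel rotation rate} and the \emph{parcel rotation angle} of $\bz$ are
\begin{equation}
\kappa(t)=\frac12\sup_{0<r\le R}\left(\fint_{B_r(\bz(t))}|\bom-\bar{\bom}_r|^p\,dV\right)^{1/p},\qquad
\Psi_\tau^t(\bz;R)=\int_\tau^t\kappa(s)\,ds.
\label{eq:Psi}
\end{equation}
\end{defn}

The quantity $\frac12|\bom-\bar{\bom}_r|$ is the intrinsic rotation rate of the body that currently occupies the ball. The angle $\Psi$ is dynamically consistent by its definition. It is also objective. Indeed, an observer change $\bx=\mathbf{Q}(t)\by+\mathbf{b}(t)$ maps balls centered at a particle to balls centered at the same particle, and multiplies $\bom-\bar{\bom}_r$ by $\mathbf{Q}^T(t)$.

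\section{Regularity along a single trajectory}

Vorticity does not determine the strain imposed on a parcel from far away. We control that strain through the number
\begin{equation}
b=\int_0^T\beta(t)\,dt,\qquad \beta(t)=\frac1R\fint_{B_R(\bz(t))}|\bv-\bar{\bv}_R|\,dV,
\label{eq:b}
\end{equation}
which is finite whenever the kinetic energy is bounded.

\begin{thm}[Single-trajectory criterion]\label{thm:main}
Let $\bv$ be an ideal flow, and let $\bz$ and $R$ be as in Definition \ref{def:parcel}. Assume that $b<\infty$ and that $\bom(\cdot,0)$ is of class $C^\alpha$ near $\bz(0)$. Then:
\begin{description}
\item[(i)] The trajectory $\bz$ is regular if and only if $\Psi_0^T(\bz;r)<\infty$ for some $r\in(0,R]$.

\item[(ii)] Suppose that $\Psi=\Psi_0^T(\bz;R)$ is finite. Choose $\rho_0\le R/2$ so that $\rho_0^\alpha[\bom(\cdot,0)]_{\alpha,B_{\rho_0}(\bz(0))}\le1/T$, and let
\[
L=C\left(1+b+\log\frac{R}{\rho_0}\right)e^{C\Psi}
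\]
with a sufficiently large $C=C(p,\alpha)$. On the ball $B(t)$ with center $\bz(t)$ and radius $Re^{-L}$, we have
\begin{align}
\sup_{0\le t<T}\left(\|\bom\|_{L^\infty(B(t))}+R^\alpha[\bom]_{\alpha,B(t)}\right)&\le e^L\left(T^{-1}+|\bom(\bz(0),0)|\right),\label{eq:main1}\\
\int_0^T\|\nabla\bv\|_{L^\infty(B(t))}\,dt&\le L.\label{eq:main2}
\end{align}

\item[(iii)] In the setting of (ii), each point of the open ball of radius $\frac12Re^{-2L}$ about $\bz(0)$ starts a unique trajectory, and this trajectory is regular. On that ball, the flow map is continuously differentiable, the tensors $\mathbf{O}_0^t$ and $\mathbf{M}_0^t$ have limits as $t\to T$, and the principal stretches lie in $[e^{-L},e^L]$.
\end{description}
\end{thm}
\begin{proof}
See Appendices A and B.
\end{proof}

\begin{rem}
The hypothesis gives no pointwise bound on the vorticity at any positive distance from $\bz$. Other particles in $B_R(\bz(t))$ may become singular before time $T$, or be singular from the start. The theorem shows that their singularities cannot reach $\bz$, either by advection or through the pressure.
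\end{rem}

\begin{rem}
The proof has two parts. The first shows that a loss of regularity enters a ball at a finite speed, set by the $L^p$ mean of $\nabla\bv$. This part relies on a local uniqueness argument in which the pressure is removed by projecting onto solenoidal fields in \emph{every} concentric ball and then integrating over the radius. The second part repeatedly shrinks the ball so that the vorticity in it stays nearly constant \emph{relative to its value at the center}. The strain induced inside the ball is then no larger than the $L^p$ mean of $\nabla\bv$, which $\kappa$ controls up to a logarithm.
\end{rem}

\begin{rem}[Connections with prior work]
By the John--Nirenberg inequality, $\kappa(t)\le C\|\bom(\cdot,t)\|_{\mathrm{BMO}}$ on every trajectory. The hypotheses of the criteria in \cite{BKM,KT} therefore imply ours, and the same holds locally for \cite{ChaeWolf}, which is the closest earlier result. We make no such claim for the criterion in \cite{Planchon}. The logarithmic estimate \eqref{eq:log} is a one-point form of the inequalities in \cite{BKM,KT}. Integrating a maximal function along a volume-preserving flow, as we do in Appendix C, is an idea of Crippa and De Lellis \cite{CDL}. Vasseur \cite{Vasseur} combined maximal functions with local regularity estimates along trajectories for the Navier--Stokes equations.
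\end{rem}

\section{The singular set}

We now consider ideal flows of zero mean on the unit torus $\T^3$, viewed as periodic flows on $\R^3$. Such a flow is \emph{classical} if $\bv\in L^\infty_{\mathrm{loc}}([0,T);C^{1,\alpha}(\T^3))$. For $0<t\le T$, we call $\bx$ a regular point at time $t$ if, for some $r>0$, the norms $\|\bom(\cdot,s)\|_{C^\alpha(B_r(\bx))}$ are bounded for all $s\in[0,T)$ close to $t$. The remaining points form the \emph{singular set} $\Sigma_t$, which is closed.

\begin{thm}[Singular particles and partial regularity]\label{thm:singular}
Let $\bv$ be an ideal flow on $\T^3$ with $\bom(\cdot,0)\in C^\alpha(\T^3)$.
\begin{description}
\item[(i)] If $\bv$ is classical and has no classical continuation beyond $T$, then there is a trajectory $\bz$ with
\[
\Psi_0^T(\bz;R)=\infty\qquad\text{for every }R>0.
\]

\item[(ii)] Let $\bv$ be classical or not, and assume that, for some $q\in(3,\infty)$,
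\begin{equation}
A=\int_0^T\|\bom(\cdot,t)\|_{L^q(\T^3)}\,dt<\infty.
\label{eq:Lq}
\end{equation}
Then the initial positions of regular trajectories form an open set of full volume, and $\mathrm{vol}(\Sigma_t)=0$ for every $t\in(0,T]$. More precisely, if $\rho_0\le1/4$ and $\rho_0^\alpha[\bom(\cdot,0)]_{\alpha,\T^3}\le1/T$, then
\begin{equation}
\mathrm{vol}\left\{\bx:\mathrm{dist}(\bx,\Sigma_t)<\varepsilon\right\}\le\left(\frac{C(1+A)}{\log(\rho_0/\varepsilon)}\right)^q,\qquad 0<\varepsilon<\rho_0,
\label{eq:minkowski}
\end{equation}
where $C$ depends only on $p$, $q$ and $\alpha$.
\end{description}
\end{thm}
\begin{proof}
See Appendix C.
\end{proof}

\begin{rem}
On any shorter time interval, \eqref{eq:Lq} holds with $q=p$ by Definition \ref{def:flow}. Hence $\mathrm{vol}(\Sigma_t)=0$ for all $t<T$ without further assumptions. In particular, every continuation of a classical flow past a singularity in the class $L^2_tW^{1,p}_x$ remains $C^{1,\alpha}$ in space outside a closed null set. Its dynamic polar decomposition exists in the classical sense on an open set of particles of full volume.
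\end{rem}

\section{What the pointwise rotation angle controls}

On the torus, the mean vorticity vanishes, and \eqref{eq:psi} is half the integral of $|\bom|$ along a trajectory. A uniform bound on this angle limits vortex stretching in the following way.

\begin{thm}[Vorticity amplification requires rotation]\label{thm:pointwise}
There is a universal constant $c>0$ with the following property. Let $\bv$ be a classical ideal flow on $\T^3$, let $0\le\tau<T$, and let $\psi_*$ be the supremum of $\psi_\tau^T$ over all trajectories. If $1\le q<\infty$ and $q\psi_*\le c$, then
\[
\sup_{\tau\le t<T}\|\bom(\cdot,t)\|_{L^q}\le4\,\|\bom(\cdot,\tau)\|_{L^q}.
\]
In particular, $\mathrm{vol}(\Sigma_T)=0$ if $\psi_*\le c/4$ for some $\tau<T$.
\end{thm}
\begin{proof}
See Appendix D.
\end{proof}

\section{Two limiting examples}

The first example shows that the supremum over radii in \eqref{eq:Psi} cannot be replaced by the pointwise rate in \eqref{eq:psi}, nor moved outside the time integral. The second concerns the exponent $p$. Constants in this section may depend on the profiles.

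\begin{example}\label{ex:selfsimilar}
\emph{A singularity with bounded rotation.} Elgindi \cite{Elgindi21} constructed an axisymmetric, swirl-free Euler flow on $\R^3\times[0,1)$ of the form
\[
\bv=(1-t)^{\xi-1}\mathbf{V}(\by),\qquad \bom=(1-t)^{-1}\bOm(\by),\qquad \by=(1-t)^{-\xi}\bx,
\]
with $\xi>0$, $\mathbf{V}(\mathbf{0})=\mathbf{0}$ and $\bOm\not\equiv\mathbf{0}$. For a sufficiently small $a\in(0,1)$, we have $\bOm\in C^a(\R^3)$, while $\bOm=O(|\by|^{-a})$ and $\mathbf{V}=O(|\by|^{1-a})$ at infinity. The origin is thus a trajectory with $b<\infty$ that is not regular.

Let $\sigma$ denote the distance from the symmetry axis. As $\bOm$ vanishes on the axis,
\begin{equation}
|\bOm(\by)|\le C\min\left\{\sigma(\by)^a,\,|\by|^{-a}\right\}.
\label{eq:profile}
\end{equation}
In a swirl-free flow, $k=|\bom|/\sigma(\bx)$ is constant along each trajectory off the axis. Suppose that $k>0$, and set
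\[
f=(1-t)|\bom|=|\bOm(\by)|,\qquad \gamma=k(1-t)^{1+\xi}.
\]
Then $|\by|\ge\sigma(\by)=f/\gamma$, so \eqref{eq:profile} gives both $f\le C(f/\gamma)^a$ and $f\le C(\gamma/f)^a$. Solving for $f$, we find
\[
\int_0^1|\bom|\,dt=\frac1{1+\xi}\int_0^kf\,\frac{d\gamma}{\gamma}
\le C\int_0^\infty\min\left\{\gamma^{-\frac{a}{1-a}},\gamma^{\frac{a}{1+a}}\right\}\frac{d\gamma}{\gamma}<\infty.
\]
The bound does not depend on $k$, and all remaining trajectories carry zero vorticity. The mean vorticity of any bounded axisymmetric body is zero. Relative to such a body, therefore, $\psi_0^1$ is bounded uniformly over all particles, although the flow breaks down.

Next consider balls centered at the origin. With $a'=\min\{a,1/p\}$, the $L^p$ mean of $\bOm$ over $B_s(\mathbf{0})$ is at most $C\min\{s^a,s^{-a'}\}$. Substituting $s=r(1-t)^{-\xi}$ gives
\[
\sup_{r>0}\int_0^1\left(\fint_{B_r(\mathbf{0})}|\bom|^p\,dV\right)^{1/p}dt\le\frac C\xi\int_0^\infty\min\{s^a,s^{-a'}\}\frac{ds}{s}<\infty.
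\]
Parcels of any one fixed size thus rotate by a bounded amount. In contrast, the choice $r=(1-t)^\xi$ shows that $\kappa(t)$ is at least a positive multiple of $(1-t)^{-1}$ near $t=1$, as Theorem \ref{thm:main} leads one to expect. The last display also shows that the local form of \eqref{eq:Lq} is compatible with breakdown for every finite $q$.
\end{example}

\begin{example}\label{ex:hill}
\emph{A small vortex passing a particle.} Let $\mathbf{V}$ be the velocity field of Hill's spherical vortex \cite{Hill} with unit radius, traveling at unit speed along the $x_3$-axis through fluid at rest at infinity. This field is Lipschitz, its vorticity is supported in the closed unit ball, and $|\mathbf{V}(\by)|\le C(1+|\by|)^{-3}$. For small $\varepsilon>0$, consider the ideal flow
\[
\bv(\bx,t)=\mathbf{V}\left(\frac{\bx-\mathbf{c}(t)}{\varepsilon}\right),\qquad \mathbf{c}(t)=(\sqrt\varepsilon,0,t-2),\qquad T=4.
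\]
Take $R=1$ and $\bz(0)=\mathbf{0}$. While $|\bz|\le\sqrt\varepsilon/2$, the particle has speed $O(\varepsilon^{3/2})$, so $|\bz|=O(\varepsilon^{3/2})$ throughout. A ball centered at $\bz(t)$ meets the vortex only if its radius is at least $(\sqrt\varepsilon+|t-2|)/2$. If $\Psi$ is defined with an exponent $1\le p<3$, we therefore obtain
\[
\Psi_0^4(\bz;1)\le\frac C\varepsilon\int_0^4\left(\frac{\varepsilon}{\sqrt\varepsilon+|t-2|}\right)^{3/p}dt\le C\varepsilon^{(3-p)/(2p)}\to0.
\]
Also, $b\to0$, and the initial vorticity vanishes on $B_1(\mathbf{0})$. Yet at $t=2$, vorticity of order $1/\varepsilon$ lies within distance $2\sqrt\varepsilon$ of the particle. The estimate \eqref{eq:main1} is thus false for every $p<3$.
\end{example}

\section{Conclusions}

In an ideal fluid, an objective and dynamically consistent rotation angle decides whether the motion around a given particle stays regular. The same angle bounds the stretching of that particle. The rotation has to be observed on parcels of all small sizes, because a singularity can pass to smaller and smaller scales while each particle, and each parcel size, accumulates only a bounded angle.

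Since the criterion concerns one trajectory, it can be averaged over particles. This turns an integrability condition on the vorticity, too weak to prevent singularities, into the statement that they occupy zero volume.

We have not shown that a flow can always be continued past a singularity within the class of Definition \ref{def:flow}. The endpoint $p=3$ also remains open, as does the question of whether a sufficiently small uniform bound on the pointwise angle \eqref{eq:psi} rules out breakdown from smooth data.

\section{Appendix A: Persistence of regularity in a parcel}

We use two standard elliptic facts. First, for each divergence-free $\mathbf{f}\in L^p(B_r)$ there is a field $S_r\mathbf{f}\in W^{1,p}(B_r)$, linear in $\mathbf{f}$, such that
\begin{equation}
\begin{gathered}
\nabla\times S_r\mathbf{f}=\mathbf{f},\qquad\nabla\cdot S_r\mathbf{f}=0,\qquad S_r\mathbf{f}\cdot\bn|_{\partial B_r}=0,\\
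r^{-1}\|S_r\mathbf{f}\|_{L^p}+\|\nabla S_r\mathbf{f}\|_{L^p}\le C\|\mathbf{f}\|_{L^p}.
\end{gathered}
\label{eq:divcurl}
\end{equation}
The first line determines $S_r\mathbf{f}$ uniquely in $L^2(B_r)$ (von Wahl \cite{vonWahl}; Amrouche and Seloula \cite{AS}). Second, if $\bu\in W^{1,p}(B_s)$ is divergence-free and has H\"older continuous curl, then
\begin{equation}
\|\nabla\bu\|_{L^\infty(B_{s/2})}+s^\alpha[\nabla\bu]_{\alpha,B_{s/2}}\le C\left(s^{-3/p}\|\nabla\bu\|_{L^p(B_s)}+s^\alpha[\nabla\times\bu]_{\alpha,B_s}\right).
\label{eq:schauder}
\end{equation}
This is the interior Schauder estimate for $-\Delta\bu=\nabla\times(\nabla\times\bu)$, applied after subtracting constants from $\bu$ and from its curl (Gilbarg and Trudinger \cite[Section 8.11]{GT}).

For a trajectory $\bz$, let
\[
g(r,t)=\left(\fint_{B_r(\bz(t))}|\nabla\bv|^p\,dV\right)^{1/p}.
\]

\begin{prop}\label{prop:step}
There are constants $\eta,C_0>0$, depending only on $p$ and $\alpha$, with the following property. Let $\bv$, $\bz$ and $R$ be as in Definition \ref{def:parcel}, and let $0<\rho\le R$, $m>0$ and $0\le t_0<t_1<T$. Assume that
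\[
|\bom(\cdot,t_0)|\le m\quad\text{and}\quad\rho^\alpha[\bom(\cdot,t_0)]_\alpha\le m\qquad\text{on }B_\rho(\bz(t_0)),
\]
and that $h(t)=m+g(\rho,t)$ satisfies $\int_{t_0}^{t_1}h\,dt\le\eta$. Then, on $B_{\rho/2}(\bz(t))$,
\begin{equation}
\|\bom\|_{L^\infty}+\rho^\alpha[\bom]_\alpha\le C_0m,\qquad\|\nabla\bv\|_{L^\infty}+\rho^\alpha[\nabla\bv]_\alpha\le C_0h(t).
\label{eq:step}
\end{equation}
The first bound holds for all $t\in[t_0,t_1]$, and the second for almost all. Moreover, $\bom(\bz(t),t)$ is absolutely continuous and satisfies
\begin{equation}
\frac{d}{dt}\bom(\bz(t),t)=\nabla\bv(\bz(t),t)\,\bom(\bz(t),t).
\label{eq:helmholtz}
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{eq:euler} is unchanged when $\bv$ is replaced by $\bv(\bx+\bz(t),t)-\dot{\bz}(t)$. After this change and a rescaling, we may assume that $\bz\equiv\mathbf{0}$, $t_0=0$ and $\rho=m=1$. All balls in this proof are centered at the origin unless a center is shown. Since $\bv(\mathbf{0},t)=\mathbf{0}$, Morrey's inequality gives $\|\bv\|_{W^{1,p}(B_1)}\le Ch$. Note also that $h\ge1$ and $h\in L^2(0,t_1)$.

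Let $\theta=3/p<1$. For a large constant $\Lambda$, define
\[
r(t)=1-\Lambda\int_0^th\,ds,\qquad \Gamma=\{(\bx,t):0\le t\le t_1,\ |\bx|<r(t)\}.
\]
We require $\Lambda\eta\le1/4$, so that $r\ge3/4$. Subject to this, the constants $C$, $C_1$, $C_2$ below are independent of $\Lambda$ and $\eta$. We will fix $\Lambda$ in terms of $C_1$ and $C_2$, and then take $\eta$ small. Set
\[
d(\bx,t)=r(t)-|\bx|,\qquad d_{\bx\by}=\min\{d(\bx,t),d(\by,t)\}.
\]
We construct a regular solution in $\Gamma$ with the same normal velocity as $\bv$ on $\partial B_{r(t)}$, and then show that it equals $\bv$.

\medskip\noindent\emph{Step 1: A regular solution in $\Gamma$.}
Let $\mathcal{K}$ be the set of continuous fields $\bze$ on $\Gamma$ that are divergence-free at each time and satisfy
\begin{equation}
|\bze|\le2,\qquad d_{\bx\by}^\alpha|\bze(\bx,t)-\bze(\by,t)|\le2|\bx-\by|^\alpha.
\label{eq:K}
\end{equation}
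This set is nonempty, convex, and closed under locally uniform convergence. For $\bze\in\mathcal{K}$, let
\begin{equation}
\bu=\bv+S_{r(t)}(\bze-\bom).
\label{eq:u}
\end{equation}
Then $\nabla\times\bu=\bze$, $\nabla\cdot\bu=0$ and $\|\bu\|_{W^{1,p}(B_{r(t)})}\le Ch$. Morrey's inequality, and \eqref{eq:schauder} on the balls $B_{d/2}(\bx)$, give
\begin{equation}
|\bu|\le C_1h,\qquad|\nabla\bu|\le Chd^{-\theta},\qquad
d_{\bx\by}^\alpha\frac{|\nabla\bu(\bx)-\nabla\bu(\by)|}{|\bx-\by|^\alpha}\le Chd_{\bx\by}^{-\theta}.
\label{eq:ubounds}
\end{equation}
For $|\bx-\by|\ge d_{\bx\by}/4$, the third bound follows from the second.

Take $\Lambda\ge C_1+1$. Along trajectories of $\bu$, we then have $\dot d\le-h$. Each point $(\bx,t)\in\Gamma$ therefore has a unique backward trajectory that stays in $\Gamma$ down to time zero. On it, $d(s)\ge\int_s^th$, and hence
\begin{equation}
\int_0^thd^{-\theta}\,ds\le\frac{\eta^{1-\theta}}{1-\theta}.
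\label{eq:dose}
\end{equation}
The same holds for $d_{\bx\by}$ along a pair of trajectories.

Define $\bxi=\mathcal{T}\bze$ by solving $\dot{\bxi}=(\nabla\bu)\bxi$ along these trajectories, with initial value $\bom(\cdot,0)$. Thus $\bxi$ is the push-forward of $\bom(\cdot,0)$ by a volume-preserving $C^1$ flow. It is divergence-free and satisfies $\partial_t\bxi=\nabla\times(\bu\times\bxi)$ in distributions. By \eqref{eq:ubounds} and \eqref{eq:dose}, we have $|\bxi|\le2$ for small $\eta$.

Along two distinct trajectories $\bx(s)$ and $\by(s)$, let
\[
Q=d_{\bx\by}^\alpha\frac{|\bxi(\bx)-\bxi(\by)|}{|\bx-\by|^\alpha}.
\]
The weight $d_{\bx\by}$ decreases in time. Since $d\ge d_{\bx\by}$ on the segment from $\bx$ to $\by$, the logarithmic derivative of $|\bx-\by|$ is at most $Chd_{\bx\by}^{-\theta}$ in absolute value. Moreover,
\[
\frac{d}{ds}\left[\bxi(\bx)-\bxi(\by)\right]=\nabla\bu(\bx)\left[\bxi(\bx)-\bxi(\by)\right]+\left[\nabla\bu(\bx)-\nabla\bu(\by)\right]\bxi(\by).
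\]
It follows that $\dot Q\le Chd_{\bx\by}^{-\theta}(Q+2)$. As $Q(0)\le1$, \eqref{eq:dose} gives $Q\le2$ for small $\eta$. So $\bxi$ satisfies \eqref{eq:K}.

Following a trajectory back from time $t$ to time $s$ and using \eqref{eq:K}, we also obtain
\[
|\bxi(\bx,t)-\bxi(\bx,s)|\le C(\delta)\left(\int_s^th\right)^\alpha\qquad\text{if }d(\bx,t)\ge\delta>0.
\]
Hence $\mathcal{T}$ maps $\mathcal{K}$ into a compact subset of $\mathcal{K}$. The map is continuous. Indeed, if $\bze_n\to\bze$ in $\mathcal{K}$, then $\bu_n\to\bu$ in $W^{1,p}(B_{r(t)})$ for almost every $t$. By \eqref{eq:ubounds} and dominated convergence, the convergence holds in $L^1_tC^1_x$ on each set $\{d\ge\delta\}$, so the trajectories and the fields $\mathcal{T}\bze_n$ converge locally uniformly.

The Schauder--Tychonoff theorem now gives a fixed point $\bze\in\mathcal{K}$. With $\bu$ from \eqref{eq:u}, it satisfies
\begin{equation}
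\partial_t\bze=\nabla\times(\bu\times\bze)\quad\text{in }\Gamma,\qquad\bze(\cdot,0)=\bom(\cdot,0).
\label{eq:zeta}
\end{equation}

\medskip\noindent\emph{Step 2: Energy of the difference on concentric balls.}
Let $\bw=\bv-\bu=S_{r(t)}(\bom-\bze)$. For $3/4\le a\le r(t)$, let $P_a$ be the orthogonal projection in $L^2(B_a)$ onto divergence-free fields tangent to $\partial B_a$, and set
\[
\bw_a(t)=\int_0^tP_a(\bv\times\bom-\bu\times\bze)\,ds,\qquad E(a,t)=\|\bw_a(t)\|_{L^2(B_a)}^2.
\]
The integrand has $L^2$ norm at most $Ch^2$. Therefore $E$ is bounded, and absolutely continuous in $t$. The projection does not change the curl, so \eqref{eq:euler} and \eqref{eq:zeta} give $\nabla\times\bw_a=\bom-\bze$ in $B_a$. Outside a null set of times that does not depend on $a$, we conclude from \eqref{eq:divcurl} that
\[
\bw_a=S_a(\bom-\bze),\qquad\|\bw_a\|_{W^{1,p}(B_a)}\le Ch,\qquad\bw_{r(t)}=\bw.
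\]

Fix such a time, and let $\bu_a=\bv-\bw_a$ on $B_a$. This field is divergence-free, has curl $\bze$, and has $W^{1,p}$ norm at most $Ch$. As in \eqref{eq:ubounds},
\begin{equation}
|\bu_a|\le Ch,\qquad|\nabla\bu_a(\bx)|\le Ch\,(a-|\bx|)^{-\theta}.
\label{eq:ua}
\end{equation}
We have
\[
\bv\times\bom-\bu\times\bze=(\bu_a+\bw_a)\times(\nabla\times\bw_a)+\bw\times\bze.
\]
Take the scalar product with $\bw_a$, and use the identity
\[
(\nabla\times\bw_a)\times\bw_a=(\bw_a\cdot\nabla)\bw_a-\tfrac12\nabla|\bw_a|^2.
\]
Since $\bw_a\cdot\bn=0$ on $\partial B_a$, integration by parts gives
\begin{equation}
\frac12\partial_tE=-\int_{B_a}\bw_a\cdot(\nabla\bu_a)\bw_a-\frac12\int_{\partial B_a}(\bu_a\cdot\bn)|\bw_a|^2+\int_{B_a}\bw_a\cdot(\bw\times\bze).
\label{eq:energy}
\end{equation}

We bound the right-hand side in terms of $e(\sigma,t)=\int_{\partial B_\sigma}|\bw|^2$. On $B_a$, the difference $\bw-\bw_a$ is the gradient of a harmonic function $\phi$. This gradient is continuous up to the boundary, where $\partial_n\phi=\bw\cdot\bn$. For $\sigma\le a$,
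\[
\int_{\partial B_\sigma}|\nabla\phi|^2\le\int_{\partial B_a}|\nabla\phi|^2\le3\int_{\partial B_a}|\partial_n\phi|^2\le3e(a,t).
\]
The first inequality holds because $|\nabla\phi|^2$ is subharmonic. The second follows from an expansion in spherical harmonics, since $l^2+l(l+1)\le3l^2$ for $l\ge1$. Consequently,
\[
\int_{\partial B_\sigma}|\bw_a|^2\le2e(\sigma,t)+6e(a,t).
\]
Substituting this, \eqref{eq:ua} and $|\bze|\le2$ into \eqref{eq:energy}, we obtain
\[
\partial_tE(a,t)\le G(a,t):=Ch(t)\left[e(a,t)+\int_0^a(a-\sigma)^{-\theta}e(\sigma,t)\,d\sigma\right].
\]
Because $\theta<1$, integration over the radius yields
\begin{equation}
\int_{3/4}^{r(t)}G(a,t)\,da\le C_2h(t)\int_0^{r(t)}e(\sigma,t)\,d\sigma=C_2h(t)E(r(t),t).
\label{eq:flux}
\end{equation}

\medskip\noindent\emph{Step 3: The difference vanishes.}
Since $E(a,0)=0$, we have $E(r(t),t)\le\int_0^tG(r(t),s)\,ds$. Multiply by $\Lambda h(t)=-\dot r(t)$ and integrate in $t$. Exchanging the integrals, substituting $a=r(t)$ and using \eqref{eq:flux}, we find
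\[
\Lambda\int_0^{t_1}h(t)E(r(t),t)\,dt\le\int_0^{t_1}\!\int_{r(t_1)}^{r(s)}G(a,s)\,da\,ds\le C_2\int_0^{t_1}h(s)E(r(s),s)\,ds.
\]
The last integral is finite. With $\Lambda=1+\max\{C_1,C_2\}$, it must be zero. Thus $\bv=\bu$ almost everywhere in $\Gamma$, and by continuity in time, $\bom=\bze$ in $\Gamma$ at every time.

On $B_{1/2}$ we have $d\ge1/4$, so \eqref{eq:K} and \eqref{eq:ubounds} give \eqref{eq:step}. The origin is a trajectory of $\bu$, so $\bze=\mathcal{T}\bze$ gives \eqref{eq:helmholtz}.
\end{proof}

\section{Appendix B: Proof of Theorem \ref{thm:main}}

\noindent\emph{Step 1: Parcel rotation bounds the mean velocity gradient.}
We claim that, for almost all $t$,
\begin{equation}
g(r,t)\le C\left(\beta(t)+\kappa(t)\log\frac Rr\right),\qquad0<r\le R/2.
\label{eq:log}
\end{equation}
Center all balls at $\bz(t)$, and let $r_k=2^{-k}R$. On $B_{r_k}$, write
\[
\bv=\mathbf{s}_k+\bH_k,\qquad\mathbf{s}_k=S_{r_k}(\bom-\bar{\bom}_{r_k}).
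\]
By \eqref{eq:divcurl}, the $L^p$ means of $\nabla\mathbf{s}_k$ and $\mathbf{s}_k/r_k$ over $B_{r_k}$ are at most $C\kappa$. The field $\bH_k$ is harmonic, since it is divergence-free and has constant curl.

Interior estimates for harmonic functions give $|\nabla\bH_0|\le C(\beta+\kappa)$ on $B_{r_1}$. Applied to $\bH_{k+1}-\bH_k=\mathbf{s}_k-\mathbf{s}_{k+1}$, they give $|\nabla\bH_{k+1}-\nabla\bH_k|\le C\kappa$ on $B_{r_{k+2}}$. Summing, we find $|\nabla\bH_k|\le C(\beta+(k+1)\kappa)$ on $B_{r_{k+1}}$. Adding $\nabla\mathbf{s}_k$ proves \eqref{eq:log} for $r_{k+2}<r\le r_{k+1}$.

\medskip\noindent\emph{Step 2: Shrinking the parcel.}
Decrease $\eta$ in Proposition \ref{prop:step} so that $C_0\eta\le\log2$. Fix $\lambda\in(0,1/2]$ with $2C_0\lambda^\alpha\le1/4$. Let $\rho_0$ be as in the theorem, and set
\[
\rho_j=\lambda^j\rho_0,\qquad m(t)=T^{-1}+|\bom(\bz(t),t)|.
\]
We construct times $0=t_0<t_1<\cdots<T$ at which $\bom$ is H\"older continuous on $B_{\rho_j}(\bz(t_j))$ and
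\begin{equation}
\rho_j^\alpha[\bom(\cdot,t_j)]_{\alpha,B_{\rho_j}(\bz(t_j))}\le m_j:=m(t_j).
\label{eq:induction}
\end{equation}
This holds for $j=0$ by the choice of $\rho_0$.

Assume \eqref{eq:induction}, and let $h_j(t)=2m_j+g(\rho_j,t)$. If $\int_{t_j}^Th_j>\eta$, define $t_{j+1}<T$ by $\int_{t_j}^{t_{j+1}}h_j=\eta$, and let $I_j=[t_j,t_{j+1}]$. Otherwise, let $I_j=[t_j,T)$ and stop.

By \eqref{eq:induction}, we have $|\bom(\cdot,t_j)|\le2m_j$ on $B_{\rho_j}(\bz(t_j))$. Proposition \ref{prop:step} therefore applies on $I_j$ with $\rho=\rho_j$ and $m=2m_j$. Equations \eqref{eq:step} and \eqref{eq:helmholtz} give $m_j/2\le m(t)\le2m_j$ on $I_j$. Using \eqref{eq:step} again, we obtain
\begin{equation}
\rho_{j+1}^\alpha[\bom(\cdot,t)]_{\alpha,B_{\rho_{j+1}}(\bz(t))}\le2C_0\lambda^\alpha m_j\le\frac{m(t)}2,\qquad t\in I_j.
\label{eq:flat}
\end{equation}
In particular, \eqref{eq:induction} holds for $j+1$ if the construction continues.

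Inequality \eqref{eq:flat} also bounds the central vorticity by a mean value:
\[
|\bom(\bz(t),t)|\le|\bar{\bom}_{\rho_{j+1}}(t)|+\frac{m(t)}2\le Cg(\rho_j,t)+\frac{m(t)}2.
\]
Hence $m_j\le2m(t)\le C(T^{-1}+g(\rho_j,t))$, and so
\begin{equation}
h_j(t)\le C\left(T^{-1}+g(\rho_j,t)\right)\qquad\text{for almost all }t\in I_j.
\label{eq:hj}
\end{equation}

\medskip\noindent\emph{Step 3: The construction stops.}
For $t_j\le t<\sup I_j$, let $\rho(t)=\rho_j$ and $\ell(t)=\log(R/\rho_j)$. Each completed step raises $\ell$ by $\log(1/\lambda)$ and has $\int_{I_j}h_j=\eta$. By \eqref{eq:hj},
\begin{equation}
\ell(t)\le\ell(0)+C\left(1+\int_0^tg(\rho(s),s)\,ds\right).
\label{eq:ell}
\end{equation}
Inserting \eqref{eq:log} and applying Gronwall's inequality, we obtain
\[
\ell(t)\le\big(\ell(0)+C(1+b)\big)e^{C\Psi}.
\]
If $\Psi<\infty$, the construction therefore stops at an index $J$, and both $J+1$ and $\log(2R/\rho_J)$ are at most $C(1+b+\ell(0))e^{C\Psi}$.

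The intervals $I_0,\dots,I_J$ cover $[0,T)$, and $m_j\le2^jm_0$. On $B_{\rho_J/2}(\bz(t))$, the bounds \eqref{eq:step} thus give
\[
\|\bom\|_{L^\infty}+\rho_J^\alpha[\bom]_\alpha\le2^{J+1}C_0m_0,\qquad\int_0^T\|\nabla\bv\|_{L^\infty}\,dt\le C_0\eta(J+1).
\]
This proves (ii), once the constant in $L$ is large enough.

For (i), note that \eqref{eq:b} remains finite when $R$ is replaced by $r<R$. Sufficiency then follows from (ii) with radius $r$. Necessity holds because bounded vorticity on $B_r(\bz(t))$ makes the corresponding parcel rotation rate bounded.

For (iii), \eqref{eq:main2} shows that the distance of a trajectory from $\bz$ grows by at most the factor $e^L$ while the trajectory lies in $B(t)$. The trajectories in (iii) therefore stay within $\frac12Re^{-L}$ of $\bz(t)$, and are regular by \eqref{eq:main1}. On $B(t)$, the velocity is $C^1$ in space with a time-integrable gradient bound. The remaining claims follow from the standard theory of ordinary differential equations, applied to $\dot{\bx}=\bv$, $\dot{\mathbf{F}}=(\nabla\bv)\mathbf{F}$ and $\dot{\mathbf{O}}=\mathbf{W}\mathbf{O}$, together with $\mathbf{M}=\mathbf{O}^T\mathbf{F}$. \qed

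\section{Appendix C: Proof of Theorem \ref{thm:singular}}

To prove (i), note that a classical periodic flow conserves energy, so $b<\infty$ for all $\bz$ and $R$. Suppose that every trajectory has finite parcel rotation for some radius. Theorem \ref{thm:main}(iii) then assigns an open ball to each initial position. Finitely many of these balls, belonging to trajectories $\bz_1,\dots,\bz_n$, cover $\T^3$.

The flow map is onto. Hence, at each time, the balls of radii $\frac12R_ie^{-L_i}$ about the points $\bz_i(t)$ cover $\T^3$. By \eqref{eq:main1}, the vorticity is bounded in $C^\alpha(\T^3)$ on $[0,T)$, and so $\bv$ is bounded in $C^{1,\alpha}(\T^3)$. The local existence time of $C^{1,\alpha}$ solutions is bounded below in terms of this norm (Chemin \cite{Chemin}). The solution therefore continues beyond $T$, contrary to the assumption.

To prove (ii), decrease $p$ if necessary so that $3<p<q$, and take $R=1/2$. By the Calder\'on--Zygmund inequality, $\bv\in L^1(0,T;W^{1,q}(\T^3))$. In particular, $b<\infty$ on every trajectory. By DiPerna and Lions \cite{DL}, there are volume-preserving maps $\bX_0^t$, $0\le t\le T$, such that $t\mapsto\bX_0^t(\bx_0)$ is a trajectory, continuous on $[0,T]$, for almost every $\bx_0$. Define
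\[
\mathcal{M}(\bx,t)=\sup_{0<r\le R}\left(\fint_{B_r(\bx)}|\nabla\bv|^p\,dV\right)^{1/p},\qquad N(\bx_0)=\int_0^T\mathcal{M}(\bX_0^t(\bx_0),t)\,dt.
\]
Minkowski's inequality, volume preservation and the Hardy--Littlewood maximal theorem in $L^{q/p}$ give
\[
\|N\|_{L^q}\le\int_0^T\|\mathcal{M}(\cdot,t)\|_{L^q}\,dt\le CA.
\]
Since $\Psi_0^T\le CN$, the trajectory of almost every $\bx_0$ is regular. The initial positions of regular trajectories form an open set by Theorem \ref{thm:main}(i) and (iii).

Now apply \eqref{eq:ell} with $g\le\mathcal{M}$. The vorticity is bounded in $C^\alpha$ on the balls of radius $r_*(\bx_0)=\rho_J/2$ about $\bX_0^t(\bx_0)$, where
\[
\log\frac{\rho_0}{r_*(\bx_0)}\le C\big(1+N(\bx_0)\big).
\]
By the continuity of the trajectory, $\mathrm{dist}(\bX_0^t(\bx_0),\Sigma_t)\ge r_*(\bx_0)$ for every $t\in(0,T]$. As $\bX_0^t$ preserves volume, the left-hand side of \eqref{eq:minkowski} is at most
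\[
\mathrm{vol}\left\{\bx_0:C\big(1+N(\bx_0)\big)>\log(\rho_0/\varepsilon)\right\}.
\]
Chebyshev's inequality proves \eqref{eq:minkowski}. Letting $\varepsilon\to0$ gives $\mathrm{vol}(\Sigma_t)=0$. \qed

\section{Appendix D: Proof of Theorem \ref{thm:pointwise}}

Fix $t_1\in(\tau,T)$. Let $\mu(\bx_\tau)$ be the maximum of $|\bom|$ over $[\tau,t_1]$ along the trajectory that passes through $\bx_\tau$ at time $\tau$. The function $\mu$ is bounded, because the flow is classical.

Suppose that $\mu>2|\bom(\bx_\tau,\tau)|$. There is then a time interval $I$ on which $|\bom|$ rises from $\mu/2$ to $\mu$ without falling below $\mu/2$. Since $\int_I|\bom|\,dt\le2\psi_*$, the length of $I$ is at most $4\psi_*/\mu$. Equation \eqref{eq:helmholtz} and H\"older's inequality give
\[
(\log2)^{q+1}\le\left(\int_I|\nabla\bv|\,dt\right)^{q+1}\le\left(\frac{4\psi_*}{\mu}\right)^q\int_\tau^{t_1}|\nabla\bv|^{q+1}\,dt.
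\]
On every trajectory, therefore,
\begin{equation}
\mu^q\le2^q|\bom(\bx_\tau,\tau)|^q+\frac{(4\psi_*)^q}{(\log2)^{q+1}}\int_\tau^{t_1}|\nabla\bv|^{q+1}\,dt.
\label{eq:mu}
\end{equation}

For $q\ge1$, the Calder\'on--Zygmund inequality reads $\|\nabla\bv\|_{L^{q+1}}\le Cq\|\bom\|_{L^{q+1}}$ with a universal $C$. Along each trajectory, we also have $\int_\tau^{t_1}|\bom|^{q+1}dt\le2\psi_*\mu^q$. Integrating \eqref{eq:mu} over $\bx_\tau$ and using volume preservation, we obtain
\[
\|\mu\|_{L^q}^q\le2^q\|\bom(\cdot,\tau)\|_{L^q}^q+(C_3q\psi_*)^{q+1}\|\mu\|_{L^q}^q,
\]
with $C_3$ universal. For $q\psi_*\le c:=1/(2C_3)$, the last term can be absorbed, which gives $\|\mu\|_{L^q}\le4\|\bom(\cdot,\tau)\|_{L^q}$. Since $\|\bom(\cdot,t_1)\|_{L^q}\le\|\mu\|_{L^q}$ and $t_1$ is arbitrary, the first claim follows. The second follows from the first with $q=4$ and from Theorem \ref{thm:singular}(ii). \qed

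\begin{thebibliography}{99}

\bibitem{AS} C. Amrouche and N. Seloula, $L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions. \emph{Math. Models Methods Appl. Sci.} 23 (2013) 37--92.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.} 94 (1984) 61--66.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982) 771--831.

\bibitem{ChaeConstantin} D. Chae and P. Constantin, On a Type I singularity condition in terms of the pressure for the Euler equations in $\R^3$. \emph{Int. Math. Res. Not.} (2022).

\bibitem{ChaeWolf} D. Chae and J. Wolf, Localized non blow-up criterion of the Beale--Kato--Majda type for the 3D Euler equations. \emph{Math. Ann.} 383 (2022) 837--865.

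\bibitem{Chemin} J.-Y. Chemin, \emph{Perfect Incompressible Fluids}. Oxford University Press (1998).

\bibitem{CFM} P. Constantin, C. Fefferman and A. Majda, Geometric constraints on potentially singular solutions for the 3-D Euler equations. \emph{Comm. Partial Differential Equations} 21 (1996) 559--571.

\bibitem{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008) 15--46.

\bibitem{DHY} J. Deng, T. Y. Hou and X. Yu, Geometric properties and nonblowup of 3D incompressible Euler flow. \emph{Comm. Partial Differential Equations} 30 (2005) 225--243.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989) 511--547.

\bibitem{Elgindi21} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math.} 194 (2021) 647--727.

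\bibitem{ElgindiSurvey} T. M. Elgindi, Dynamics of ideal fluid flows. arXiv:2511.16254 (2025).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer (1983).

\bibitem{Haller16} G. Haller, Dynamic rotation and stretch tensors from a dynamic polar decomposition. \emph{J. Mech. Phys. Solids} 86 (2016) 70--93. arXiv:1510.05367.

\bibitem{LAVD} G. Haller, A. Hadjighasem, M. Farazmand and F. Huhn, Defining coherent vortices objectively from the vorticity. \emph{J. Fluid Mech.} 795 (2016) 136--173. arXiv:1506.04061.

\bibitem{Hill} M. J. M. Hill, On a spherical vortex. \emph{Philos. Trans. Roy. Soc. London A} 185 (1894) 213--245.

\bibitem{KT} H. Kozono and Y. Taniuchi, Limiting case of the Sobolev inequality in BMO, with application to the Euler equations. \emph{Comm. Math. Phys.} 214 (2000) 191--200.

\bibitem{Planchon} F. Planchon, An extension of the Beale--Kato--Majda criterion for the Euler equations. \emph{Comm. Math. Phys.} 232 (2003) 319--326.

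\bibitem{Vasseur} A. Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010) 1189--1204.

\bibitem{vonWahl} W. von Wahl, Estimating $\nabla u$ by $\mathrm{div}\,u$ and $\mathrm{curl}\,u$. \emph{Math. Methods Appl. Sci.} 15 (1992) 123--143.

\end{thebibliography}

\end{document}
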